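\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Problem}{Problem}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dom}{Dom}

\title[Ground states in symmetry sectors]
{Ground states in the symmetry sectors of groups without reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
T.~Hoffmann-Ostenhof asked when the lowest eigenvalues in the symmetry
sectors of a finite group have bounded multiplicities and appear in a
universal order. We give the complete answer for Dirichlet problems in
Euclidean domains and all finite orthogonal groups without reflections.
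In the plane, for every domain and every bounded potential, the
eigenvalues increase strictly with the angular momentum and the
eigenspaces are irreducible, except that one sector may have
multiplicity two. In higher dimensions, every ordering of the
non-trivial sectors and every admissible list of multiplicities occur
for the Laplacian in a thin layer. The planar argument also shows,
without any axis of symmetry, that the ground-state energy of an
Aharonov--Bohm Hamiltonian with one pole increases strictly with the
flux between $0$ and $1/2$.
\end{abstract}
\maketitle

\section{Introduction}
The fundamental tone of a membrane is non-degenerate, and the
corresponding mode inherits all the symmetries of the membrane. Much
less is known about the lowest tone of any other symmetry type. To
formulate the question, let $G\subset O(d)$ be a finite group,
$\Omega\subset\R^d$ a bounded $G$-invariant domain (an open connected
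set) and $V\in L^\infty(\Omega)$ a real $G$-invariant function. Consider
\begin{equation}\label{bv}
\left\{
\begin{aligned}
 -\Delta u+Vu&=\lambda u &&\text{in}\quad\Omega\,,\\
 u&=0 &&\text{on}\quad\partial\Omega\,,
\end{aligned}
\right.
\end{equation}
in the weak sense. The real space $L^2(\Omega)$ splits into isotypic
components, or \emph{symmetry sectors}, labelled by the real irreducible
representations $\rho$ of $G$. We write $d_\rho$ for the dimension of
$\rho$, $\lambda_\rho$ for the lowest eigenvalue of \eqref{bv} in the
sector of $\rho$, and $m_\rho$ for its multiplicity in that sector.
Necessarily $m_\rho$ is a multiple of $d_\rho$, and the trivial
representation comes first, with multiplicity one. At the 2005 meeting
in Matrei, T.~Hoffmann-Ostenhof \cite[Problem~1]{HO} raised the following
questions for operators with a finite symmetry group.

\begin{Problem}\label{Prob}
When can $m_\rho$ be bounded in terms of $d_\rho$, and when is
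$m_\rho=d_\rho$? When can the representations be labelled so that the
$\lambda_\rho$ always appear in the same order?
\end{Problem}

The known affirmative answers rely on \emph{reflections}, by which we
mean orthogonal reflections in hyperplanes. The classical example is the
ordering of energy levels of particles on a line due to Lieb and Mattis
\cite{LM}, where $G$ permutes the coordinates. Helffer, M.~and
T.~Hoffmann-Ostenhof and Nadirashvili \cite{HHHN} solved the problem for
dihedral groups in the plane. Periodic planar strips and Aharonov--Bohm
Hamiltonians with an axis of symmetry were treated in \cite{HHN}, and
periodic operators with reflection symmetries in higher dimensions in
\cite{HH}. Without an axis of symmetry, the closest result we know is
that of \cite{HHHO}: in a planar domain with one hole, the
Aharonov--Bohm ground-state energy is maximal at half-integer flux, where
its multiplicity is at most two. There are also irreducibility theorems
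for \emph{generic} invariant metrics (cf.~\cite{Zelditch,CJLS}), whereas
Problem~\ref{Prob} concerns all invariant operators.

Our aim is to solve Problem~\ref{Prob} for \eqref{bv} and all groups
without reflections, in particular for all finite groups of rotations.
The answer depends drastically on the dimension.

If $d=2$, such a group is the cyclic group $\Z_n$ generated by the
rotation through $2\pi/n$. Its real irreducible representations are
$\rho_k$, $0\le k\le n/2$, in which the generator has the eigenvalues
$\e^{\pm2\pi ik/n}$. They are two-dimensional unless $k=0$ or $k=n/2$.

\begin{theorem}\label{Thm.plane}
Let $d=2$ and $G=\Z_n$, $n\ge2$. For every $\Omega$ and $V$ as above,
$$
 \lambda_{\rho_0}<\lambda_{\rho_1}<\dots
 <\lambda_{\rho_{\lfloor n/2\rfloor}}\,,
$$
and $m_{\rho_k}=d_{\rho_k}$ whenever $k<n/2$. If $n$ is even, then
$m_{\rho_{n/2}}\le2$, with equality for the disc and $V=0$.
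\end{theorem}

Nothing is assumed about the topology of $\Omega$ or the regularity of
its boundary. In higher dimensions no such restriction survives, even
for the Laplacian.

\begin{theorem}\label{Thm.space}
Let $d\ge3$ and let $G\subset O(d)$ be finite. Let $F_1,\dots,F_N$ be
non-zero finite-dimensional real representations of $G$ on which all
reflections of $G$, if there are any, act trivially. Then there exists a
smooth bounded $G$-invariant domain such that, for $j=1,\dots,N$, the
eigenspace of the $(j+1)$th distinct eigenvalue of the Dirichlet
Laplacian is isomorphic to $F_j$.
\end{theorem}

Choosing the $F_j$ to be sums of multiples of irreducible
representations, we get

\begin{corollary}\label{Cor}
Let $d\ge3$ and $V=0$. If $G$ contains no reflection, then any ordering
of the $\lambda_\rho$ with $\rho$ non-trivial, ties included, occurs
together with any multiplicities $m_\rho\in\{d_\rho,2d_\rho,\dots\}$.
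For a general $G$, a bound on all the $m_\rho$ independent of $\Omega$
can hold only if $G$ is generated by reflections.
\end{corollary}

For the last claim, take a non-trivial irreducible representation of the
quotient of $G$ by the subgroup generated by its reflections. We do not
classify the sectors in which a reflection acts non-trivially when
$d\ge3$.

Theorem~\ref{Thm.space} follows the strategy invented by Colin de
Verdi\`ere \cite{CdV1,CdV2} for prescribing multiplicities: one
approximates an operator on a complete graph and removes the error by a
topological argument. Here this has to be done equivariantly and by a
Euclidean Dirichlet problem. We use a thin layer about an invariant
hypersurface, whose slightly varying width produces any effective
potential we wish.

Theorem~\ref{Thm.plane} is a special case of a stronger result,
Theorem~\ref{Thm.flux}, in which $2\pi k/n$ is replaced by a continuous
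parameter. Instead of analysing nodal lines relative to mirrors as in
\cite{HHHN,HHN}, we replace the phase of a ground state by a real-valued
distance function. This is possible because a curve winding $k$ times
around an annulus splits into simple loops, a fact familiar from the
theory of minimal geodesics on surfaces (cf.~Hedlund \cite{Hedlund}).
Zeros are then excluded by pushing the ground state out of the complex
plane into $\R^3$.

The paper is organised as follows. Section~\ref{Sec.pre} contains a
convergence criterion and the effective Hamiltonian of the layer.
Theorem~\ref{Thm.space} is proved in Section~\ref{Sec.conv}, and
Theorem~\ref{Thm.plane} in Section~\ref{Sec.plane}, which can be read
independently. In Section~\ref{Sec.special} we draw consequences for
Aharonov--Bohm Hamiltonians and periodic waveguides, and explain why the
hypothesis on reflections in Theorem~\ref{Thm.space} is needed.

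\section{Notation and preliminaries}\label{Sec.pre}
In this section and the next one all Hilbert spaces are real.

\subsection{A convergence criterion}
We shall use the following standard consequence of variational
convergence twice.

\begin{lemma}\label{lem:conv}
Let $H_j$ be self-adjoint operators in $\mathscr H$, uniformly bounded
from below, with quadratic forms $q_j$. Let $H$ be a self-adjoint
operator in $\mathscr K$, bounded from below, with compact resolvent and
form $q$. Let $J:\mathscr K\to\mathscr H$ be an isometry. Assume:
\begin{itemize}
\item[(a)] if $\|f_j\|$ and $q_j[f_j]$ are bounded along a subsequence,
then along a further subsequence $f_j\to Jg$, where $g\in\dom q$ and
$q[g]\le\liminf q_j[f_j]$;
\item[(b)] for each $g\in\dom q$ there are $f_j\to Jg$ with
$q_j[f_j]\to q[g]$.
\end{itemize}
If $H+\kappa\ge1$, then $H_j+\kappa\ge1/2$ for large $j$, and
$$
 \big\|(H_j+\kappa)^{-1}-J(H+\kappa)^{-1}J^*\big\|\to0\,.
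$$
\end{lemma}
\begin{proof}
The lower bound follows from (a) applied to almost minimising unit
vectors. Put $R_j:=(H_j+\kappa)^{-1}$, $R:=J(H+\kappa)^{-1}J^*$, and let
$y_j\to y$ weakly. The vector $f_j:=R_jy_j$ minimises
$q_j[f]+\kappa\|f\|^2-2\langle y_j,f\rangle$, and both $\|f_j\|$ and
$q_j[f_j]$ are bounded. By (a) and (b), every subsequence of $(f_j)$ has
a limit point $Jg$, where $g$ minimises
$q[g]+\kappa\|g\|^2-2\langle J^*y,g\rangle$. Hence $R_jy_j\to Ry$. Since
$R$ is compact, also $Ry_j\to Ry$. The same argument applies along any
subsequence, so $(R_j-R)y_j\to0$ for all bounded sequences $(y_j)$.
\end{proof}

\subsection{Geometry of the layer}
Let $\Sigma$ be the smooth connected boundary of a bounded $G$-invariant
domain in $\R^d$. Denote by $\nu$ its outer unit normal and by
$\kappa_1,\dots,\kappa_{d-1}$ the eigenvalues of $-\dd\nu$. In the
coordinates $(x,s)\mapsto x+s\nu(x)$, the Euclidean metric near $\Sigma$
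is $g_s+\dd s^2$, where $g_s=g_0+\mathcal O(s)$ and $g_0$ is the induced
metric. The volume element is $j\,\dd\Sigma\,\dd s$ with
$j(x,s):=\prod_\mu(1-s\kappa_\mu(x))$. We set
$$
 V_{\mathrm{eff}}:=\frac{\partial_s^2\sqrt j}{\sqrt j}\bigg|_{s=0}
 =\frac14\Big(\sum_\mu\kappa_\mu\Big)^2-\frac12\sum_\mu\kappa_\mu^2\,.
$$
Let $I:=(-1,1)$, $E:=\pi^2/4$ and $\chi_1(t):=\cos(\pi t/2)$. Given a
$G$-invariant $U\in C^\infty(\Sigma)$, define
\begin{equation}\label{layer}
\begin{aligned}
 a&:=\big(1+\varepsilon^2E^{-1}(U-V_{\mathrm{eff}})\big)^{-1/2},\\
 \Omega_\varepsilon(U)&:=
 \{x+\varepsilon a(x)t\,\nu(x)\ :\ x\in\Sigma,\ t\in I\}\,.
\end{aligned}
\end{equation}
For small $\varepsilon>0$ this is a smooth bounded $G$-invariant domain.

\subsection{Effective Hamiltonian}
Associate to $\psi\in L^2(\Omega_\varepsilon(U))$ the function
$$
 f(x,t):=\sqrt{\varepsilon a(x)\,j(x,s)}\ \psi(x+s\nu(x))\,,
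 \qquad s=\varepsilon a(x)t\,.
$$
This is a $G$-equivariant unitary map onto
$\mathscr H:=L^2(\Sigma\times I)$. It takes the Dirichlet Laplacian minus
$E/\varepsilon^2$ to an operator $H_\varepsilon(U)$. One integration by
parts in $s$ shows that the form of $H_\varepsilon(U)$, defined on
$H_0^1(\Sigma\times I)$, is
\begin{equation}\label{form}
\begin{split}
 q_\varepsilon[f]={}&\int\frac{|\partial_tf|^2-Ef^2}{\varepsilon^2a^2}
 +\int\big(U+\mathcal O(\varepsilon)\big)f^2\\
 &+\int\Big|\nabla_{\!x}f-\big(t\partial_tf+\tfrac12f\big)\nabla\log a
 -\tfrac12f\,\nabla_{\!x}\log j\Big|_{g_s}^2\,.
\end{split}
\end{equation}
Here $\nabla\log a=\mathcal O(\varepsilon^2)$, and
$\nabla_{\!x}\log j=\mathcal O(\varepsilon)$ is taken at fixed $s$. These
bounds are uniform for $U$ in a bounded subset of $C^1(\Sigma)$.

Let $J_0g:=g\otimes\chi_1$ and $f^\perp:=f-J_0J_0^*f$. The second
Dirichlet eigenvalue of $I$ is $4E$, so for almost every $x$
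$$
 \int_I\big(|\partial_tf|^2-Ef^2\big)\,\dd t
 \ge\frac34\int_I|\partial_tf^\perp|^2\,\dd t\,.
$$
Thus the forms \eqref{form} are uniformly bounded from below. If
$\|f_\varepsilon\|$ and $q_\varepsilon[f_\varepsilon]$ stay bounded as
$\varepsilon\to0$, then
$\|\partial_tf_\varepsilon^\perp\|=\mathcal O(\varepsilon)$. Hence
$\partial_tf_\varepsilon$ is bounded in $L^2$, and by the last term of
\eqref{form} so is $\nabla_{\!x}f_\varepsilon$. A subsequence converges
weakly in $H^1$ and strongly in $L^2$ to some $g\otimes\chi_1$, and
$$
 \int_\Sigma\big(|\nabla g|^2+Ug^2\big)
 \le\liminf q_\varepsilon[f_\varepsilon]\,.
$$
Conversely, $q_\varepsilon[g\otimes\chi_1]$ tends to the left-hand side
for every $g\in H^1(\Sigma)$. Both statements remain true if $U$ is
replaced in $q_\varepsilon$ by $U_\varepsilon\to U$ in $C^1$. By
Lemma~\ref{lem:conv}, we have proved

\begin{theorem}\label{Thm.layer}
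Let $h(U):=-\Delta_\Sigma+U$ and $\delta>0$. Let $U$ range over a
$C^1$-compact set of smooth invariant functions with
$\delta^{-1}h(U)+\kappa\ge1$. Then, uniformly in $U$, we have
$\delta^{-1}H_\varepsilon(U)+\kappa\ge1/2$ for small $\varepsilon$, and
$$
 \big\|(\delta^{-1}H_\varepsilon(U)+\kappa)^{-1}
 -J_0(\delta^{-1}h(U)+\kappa)^{-1}J_0^*\big\|
 \xrightarrow[\varepsilon\to0]{}0\,.
$$
\end{theorem}

For fixed small $\varepsilon$, the first resolvent is norm-continuous in
$U\in C^1(\Sigma)$, because the coefficients of \eqref{form} depend
continuously on $U$ in the supremum norm.

The unitary transformation and the convergence for constant width, i.e.\
for $U=V_{\mathrm{eff}}$, are taken from \cite{KRT} (see also
\cite[Sec.~2]{KT}). That a varying width adds a potential is also well
known, cf.~\cite{HLT}.

\section{Convergence of eigenspaces}\label{Sec.conv}
Throughout this section we assume the hypotheses of
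Theorem~\ref{Thm.space}. Let $W$ be the normal subgroup of $G$ generated
by its reflections, possibly $W=\{1\}$.

\subsection{The discrete model}
Put $X:=(G/W)\times\{1,\dots,p\}$. Then $\R^X$ is the sum of $p$ copies
of the regular representation of $G/W$. For large $p$, the orthogonal
complement of the constants contains mutually orthogonal invariant
subspaces isomorphic to $F_1,\dots,F_N$. Let $P_1,\dots,P_N$ be the
orthogonal projections onto them, and $P_0$ the projection onto the
constants. Choose $1/|X|>t_1>\dots>t_N>0$ and set
\begin{equation}\label{A0}
 A_0:=1-P_0-\sum_{j=1}^Nt_jP_j\,.
\end{equation}
The lowest distinct eigenvalues of $A_0$ are $0<1-t_1<\dots<1-t_N$, and
the eigenspace of $1-t_j$ is isomorphic to $F_j$. The off-diagonal
entries of $A_0$ are at most $-1/|X|+t_1<0$.

Let $\mathscr S$ be the space of symmetric matrices on $\R^X$ commuting
with $G$. We fix a closed ball $\mathscr B\subset\mathscr S$ centred at
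$A_0$, so small that all its elements have negative off-diagonal entries.

\subsection{The hypersurface}
Let $C$ be a component of the complement of the mirrors of $G$, so that
$C=\R^d$ if $W=\{1\}$. Recall that $W$ is generated by the reflections
in the walls of $C$ and permutes the components simply transitively.
Consequently, the stabiliser $K$ of $C$ in $G$ maps isomorphically onto
$G/W$.

The set $C'$ of points of $C$ with trivial stabiliser is obtained by
removing finitely many subspaces of codimension at least two, so it is
connected. Choose $x_1,\dots,x_p\in C'$ in different orbits, and smooth
arcs of two kinds:
\begin{itemize}
\item[(I)] for each $i$ and each wall of $C$, an arc running in $C'$ from
$x_i$ to a point of that wall which is fixed only by the identity and the
reflection in the wall, and ending with a segment perpendicular to the
wall;
\item[(II)] for all $i,j$ and $k\in K$ with $kx_j\ne x_i$, an arc in $C'$
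from $x_i$ to $kx_j$.
\end{itemize}
We take the terminal points of the arcs (I) in different orbits. Since
the manifold $C'/K$ has dimension $d\ge3$, general position allows us to
assume that the images of the arcs in it have no intersections or
self-intersections other than common endpoints. We also take the arcs
straight near their endpoints, with distinct directions at a common
endpoint in $C'/K$.

The $G$-translates of the arcs form an embedded graph with vertices
$gx_i$. An arc of the first kind and its mirror image form a smooth edge
from $gx_i$ to $gsx_i$, where $s$ is the reflection in a wall of $C$.
Hence the components of the subgraph made of edges of the first kind have
the vertex sets $gWx_i$, and are labelled equivariantly by $X$. Every
edge of the second kind joins two different components, and every two
components are joined by such an edge.

Take the union of small equal balls about the vertices and much thinner
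tubes of equal radius about the edges. Round off all the junctions in the
same rotationally symmetric way. The boundary $\Sigma$ of this solid is a
smooth connected $G$-invariant hypersurface. On the straight parts of the
edges of the second kind select, equivariantly, one segment of a fixed
small length $\ell$ per edge $e$. It is surrounded by a cylinder
$Z_e\subset\Sigma$ isometric to $(0,\ell)\times S$, where $S$ is a
$(d-2)$-sphere.

The components of $\Sigma\setminus\bigcup_eZ_e$ are labelled by $v\in X$.
We denote them by $\Sigma_v$, their volumes by $\mu_v$, and the number of
cylinders joining $\Sigma_v$ to $\Sigma_w$ by $n_{vw}$. Thus
$n_{vw}\ge1$ for $v\ne w$. The formula
$$
 J_1\xi:=\sum_{v\in X}\xi_v\,\mu_v^{-1/2}\,\mathbf 1_{\Sigma_v}
$$
defines an equivariant isometry of $\R^X$ into $L^2(\Sigma)$.

\subsection{The potential}
For $A\in\mathscr B$ and a cylinder $Z_e$ joining $\Sigma_v$ to
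$\Sigma_w$, put
$$
 c_e:=-\frac{\ell\,A_{vw}\sqrt{\mu_v\mu_w}}{|S|\,n_{vw}}>0\,,
 \qquad
 b_v:=\sum_{w\in X}A_{vw}\sqrt{\frac{\mu_w}{\mu_v}}\,.
$$
Expanding the squares, one checks that
\begin{equation}\label{Aform}
 \langle A\xi,\xi\rangle
 =\sum_e\frac{c_e|S|}{\ell}
 \Big(\frac{\xi_v}{\sqrt{\mu_v}}-\frac{\xi_w}{\sqrt{\mu_w}}\Big)^2
 +\sum_vb_v\xi_v^2\,.
\end{equation}
With the help of a fixed equivariant partition of unity, extend the
values $b_v$ on $\Sigma_v$ to an invariant function
$b\in C^\infty(\Sigma)$ depending linearly on $A$. Fix $\kappa$ such that
$b+\kappa\ge1$ for all $A\in\mathscr B$.

For small $\delta>0$, let $\eta_\delta:[0,\ell]\to[0,1]$ be smooth,
symmetric about $\ell/2$, equal to $1$ near the endpoints and to $0$ on
$[\delta,\ell-\delta]$. Define a smooth positive invariant function
$\varphi$ by
$$
 \varphi^2:=1\ \text{ on each }\Sigma_v\,,\qquad
 \varphi^2:=\delta c_e+(1-\delta c_e)\eta_\delta\ \text{ on }Z_e\,,
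$$
and set $U_{\delta,A}:=\Delta_\Sigma\varphi/\varphi+\delta b$. For fixed
$\delta$, this potential depends continuously on $A$ in $C^1(\Sigma)$.
The value of the form of $\delta^{-1}h(U_{\delta,A})$ at $\varphi g$ is
\begin{equation}\label{gs}
 \delta^{-1}\int_\Sigma\varphi^2|\nabla g|^2
 +\int_\Sigma b\,\varphi^2g^2\,.
\end{equation}
In particular, $\delta^{-1}h(U_{\delta,A})+\kappa\ge1$.

We verify the hypotheses of Lemma~\ref{lem:conv} when $\delta\to0$ and
the matrices converge to some $A\in\mathscr B$. Suppose that
$\|\varphi g\|$ and \eqref{gs} stay bounded. We have
$\delta^{-1}\varphi^2\ge c_e$ on $Z_e$ and $\varphi=1$ on $\Sigma_v$. By
the Poincar\'e inequality, $g$ stays bounded in $H^1(\Sigma)$. Along a
subsequence, $g\to g_0$ weakly in $H^1$ and strongly in $L^2$, and $g_0$
equals a constant $\xi_v/\sqrt{\mu_v}$ on each $\Sigma_v$. Since
$\varphi\to0$ boundedly on the cylinders, $\varphi g\to J_1\xi$. The
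lower limit of \eqref{gs} is at least
$$
 \sum_ec_e\int_{Z_e}|\nabla g_0|^2+\sum_vb_v\xi_v^2
 \ \ge\ \langle A\xi,\xi\rangle\,,
$$
by the Cauchy--Schwarz inequality along the cylinders and \eqref{Aform}.
This is (a). For (b), take $g$ equal to $\xi_v/\sqrt{\mu_v}$ on
$\Sigma_v$ and on the adjacent collars of length $\delta$, and affine
along the rest of each cylinder. We conclude that
\begin{equation}\label{graphconv}
 \sup_{A\in\mathscr B}
 \big\|(\delta^{-1}h(U_{\delta,A})+\kappa)^{-1}
 -J_1(A+\kappa)^{-1}J_1^*\big\|\xrightarrow[\delta\to0]{}0\,.
\end{equation}

\subsection{Exact multiplicities}
Let $J:=J_0J_1$ and $\sigma>0$. Using \eqref{graphconv} and
Theorem~\ref{Thm.layer}, choose first $\delta$ and then $\varepsilon$ so
that the positive operators
$R(A):=(\delta^{-1}H_\varepsilon(U_{\delta,A})+\kappa)^{-1}$ satisfy
$$
 \|R(A)-J(A+\kappa)^{-1}J^*\|\le\sigma
 \qquad\text{for all }A\in\mathscr B\,.
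$$
There is $s_0>0$, independent of $\sigma$, such that
$(A+\kappa)^{-1}\ge2s_0$ on $\mathscr B$. If $\sigma$ is small, the
spectral projection $\Pi(A)$ of $R(A)$ for $(s_0,\infty)$ depends
continuously on $A$ and differs from $JJ^*$ by $\mathcal O(\sigma)$.
Therefore
$$
 T(A):=\Pi(A)J\,\big(J^*\Pi(A)J\big)^{-1/2}=J+\mathcal O(\sigma)
$$
is an equivariant isometry of $\R^X$ onto the range of $\Pi(A)$. This
range is spanned by the first $|X|$ eigenfunctions of
$H_\varepsilon(U_{\delta,A})$. The restriction of
$\delta^{-1}H_\varepsilon(U_{\delta,A})$ to it is represented by the
matrix
$$
 B(A):=\big(T(A)^*R(A)T(A)\big)^{-1}-\kappa\ \in\ \mathscr S\,.
$$
The map $B$ is continuous, and $B(A)=A+\mathcal O(\sigma)$ uniformly on
$\mathscr B$.

For small $\sigma$, the map $A\mapsto A_0+A-B(A)$ thus sends $\mathscr B$
into itself. Brouwer's theorem gives a fixed point $A$, for which
$B(A)=A_0$. The lowest $|X|$ Dirichlet eigenvalues of
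$\Omega_\varepsilon(U_{\delta,A})$ are then those of
$E/\varepsilon^2+\delta A_0$, with isomorphic eigenspaces, and the
remaining ones are strictly larger. In view of \eqref{A0}, this proves
Theorem~\ref{Thm.space}.

\begin{remark}
In contrast with their order, the distances between the eigenvalues
cannot be prescribed freely. Let $G$ be cyclic and let $u$ be a
normalised complex ground state for $\rho_1$. The trial functions $|u|$
and $u^2/|u|$ give
$\lambda_{\rho_2}-\lambda_{\rho_0}\le4(\lambda_{\rho_1}-\lambda_{\rho_0})$
in every dimension.
\end{remark}

\section{Zeros of planar ground states}\label{Sec.plane}

\subsection{Quasi-periodic functions}
Let $M$ be either the flat cone $(\R^2\setminus\{0\})/\Z_n$, $n\ge1$, or
the flat cylinder $(\R/\Z)\times\R$. In both cases $M$ is homeomorphic to
an annulus. The deck group of its universal cover is generated by an
orientation-preserving isometry $\tau$. A closed curve has \emph{winding
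number} $k$ if its lifts run from $x$ to $\tau^kx$. All curves are
piecewise $C^1$. We write $\tilde O$ for the preimage of $O\subset M$ in
the cover, and identify $\tau$-invariant functions on $\tilde O$ with
functions on $O$.

In this section $\Omega\subset M$ is a bounded domain containing a closed
curve of non-zero winding number, and $V\in L^\infty(\Omega)$ is real.
For $\theta\in\R$ we consider the form
$Q[u]:=\int_\Omega(|\nabla u|^2+V|u|^2)$ on
$$
 \mathscr D_\theta:=\big\{u\in H^1_{\mathrm{loc}}(\tilde\Omega;\C):\
 u\circ\tau=\e^{i\theta}u,\ |\nabla u|\in L^2(\Omega),\
 |u|\in H_0^1(\Omega)\big\}\,.
$$
This is the usual Dirichlet form domain, i.e.\ the closure of its elements
with compact support in $\Omega$. Indeed, if
$0\le f_j\in C_0^\infty(\Omega)$ tend to $|u|$ in $H^1$, then the functions
$\min\{1,f_j/|u|\}\,u$ tend to $u$ in $L^2$ and have gradients bounded by
$|\nabla u|+|\nabla f_j|$. The embedding into $L^2$ is compact, by the
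local Rellich theorem and the $L^4$ bound on $|u|$. We denote the lowest
eigenvalue by $\lambda(\theta)$ and call its eigenfunctions \emph{ground
states}. They are of class $C^1$.

We need the theorem of Hartman and Wintner \cite{HW}. If $u\not\equiv0$
solves $\Delta u=(V-\lambda)u$ on a connected flat surface and $u(p)=0$,
then in Cartesian coordinates centred at $p$
\begin{equation}\label{HW}
 u=P+o(|x|^N)\,,\qquad\nabla u=\nabla P+o(|x|^{N-1})\,,
\end{equation}
where $P\ne0$ is a homogeneous harmonic polynomial of degree $N\ge1$. For
complex $u$, apply it to the real and imaginary parts. In particular, $u$
cannot vanish on an open set.

The topology of $M$ enters through the following observation. A closed
geodesic polygon in general position can be cut at its self-intersections
into finitely many simple closed curves. A simple closed curve in an
annulus has winding number $0$ or $\pm1$. Hence, if the polygon has
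winding number $k$, at least $|k|$ of the pieces have winding number
$\pm1$. In particular, $\Omega$ contains a curve of winding number one,
and so $\tilde\Omega$ is connected.

\subsection{Construction of a real phase}

\begin{lemma}\label{lem:phase}
Let $O\subset M$ be open, $\theta\ge0$, and let $\omega:O\to[0,\infty)$
be continuous. Assume that
\begin{equation}\label{length}
 \int_\gamma\omega\,\dd s\ge\theta
 \quad\text{for all closed curves $\gamma\subset O$ of winding number one.}
\end{equation}
Then there is a locally Lipschitz $\psi:\tilde O\to\R$ with
$\psi\circ\tau=\psi+\theta$ and $|\nabla\psi|\le\omega$ almost
everywhere.
\end{lemma}
\begin{proof}
We may suppose that $O$ is connected. Write
$L(\gamma):=\int_\gamma\omega\,\dd s$. Approximating by polygons and
cutting them as above, we see that $L(\gamma)\ge|k|\theta$ for every
closed curve in $O$ of winding number $k$. Fix $x_0\in\tilde O$ and define
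$$
 \psi(x):=\inf\big\{L(\gamma)+k\theta\ :\ k\in\Z,\
 \gamma\subset\tilde O\text{ runs from $\tau^kx_0$ to $x$}\big\}\,.
$$
There is at least one admissible pair $(k',\gamma')$. Together with any
other pair $(k,\gamma)$, it projects to a closed curve of winding number
$\pm(k-k')$. Thus $L(\gamma)+k\theta\ge k'\theta-L(\gamma')$, and
$\psi(x)$ is finite. Translating the curves by $\tau$ gives
$\psi\circ\tau=\psi+\theta$. Prolonging them by a short segment gives
$|\psi(x)-\psi(y)|\le L([x,y])$.
\end{proof}

\begin{lemma}\label{lem:trial}
Let $r\in H_0^1(\Omega)$ be non-negative and locally Lipschitz. Let
$\omega$ satisfy the hypotheses of Lemma~\ref{lem:phase} on $O:=\{r>0\}$,
and let $r\omega\in L^2(O)$. Then, for all $t\in\R$,
$$
 \lambda(t\theta)\,\|r\|^2\le Q[r]+t^2\int_Or^2\omega^2\,.
$$
\end{lemma}
\begin{proof}
For $\delta>0$, extend $v:=(r-\delta)_+\e^{it\psi}$ by zero outside
$\tilde O$. It is locally Lipschitz on $\tilde\Omega$, with
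$|v|\in H_0^1(\Omega)$ and $|\nabla v|^2\le|\nabla r|^2+t^2r^2\omega^2$.
So $v\in\mathscr D_{t\theta}$ and $\lambda(t\theta)\|v\|^2\le Q[v]$. Let
$\delta\to0$.
\end{proof}

\subsection{Absence of zeros}

\begin{lemma}\label{lem:zero}
If $0\le\theta<\pi$, then no ground state vanishes at any point of
$\tilde\Omega$.
\end{lemma}
\begin{proof}
Suppose that a ground state $u$ vanishes above $p\in\Omega$. By
\eqref{HW}, there is $C>0$ such that, for all small discs $B_R$ centred
at $p$,
\begin{equation}\label{order}
 \sup_{B_R}|u|\le CR^N\,,\qquad\int_{B_R}|\nabla u|^2\ge C^{-1}R^{2N}\,.
\end{equation}
Fix one such disc $B\Subset\Omega$ and let $\eta>0$. Points have zero
capacity in two dimensions. Hence there is a real
$\zeta\in C_0^\infty(B)$, equal to $1$ near $p$, with
$Q[\zeta]-\lambda(\theta)\|\zeta\|^2\le\eta$. For $\varepsilon>0$ set
$$
 w:=(u,\varepsilon\zeta):\tilde\Omega\to\C\times\R=\R^3,\qquad
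 r:=|w|\,,\qquad O:=\{r>0\}\,,
$$
and let $\mathbf n:=w/r:\tilde O\to S^2$. The function $r$ is locally
Lipschitz and equals $|u|$ outside $B$, so $r\in H_0^1(\Omega)$.

Let $\vartheta$ be the spherical distance from $\mathbf n$ to the pole
$(0,1)\in\C\times\R$, and put $\beta:=(\pi-\theta)/2>0$. Choose a
continuous $f:[0,\pi]\to[0,1]$ equal to $0$ on $[0,\beta/2]$ and to $1$
on $[\beta,\pi]$. Define
$$
 \omega:=f(\vartheta)\,|\nabla\mathbf n|\,.
$$
This function is $\tau$-invariant, because $\tau$ acts on $\mathbf n$ as
the rotation through $\theta$ about the polar axis.

We claim that \eqref{length} holds. A closed curve in $O$ of winding
number one contains a point outside $B$; lift it starting from there.
Along the lift, $\mathbf n$ moves between two points of the equator at
distance $\theta$. If $\vartheta\ge\beta$ all the way, the integral of
$\omega$ is at least the length of this spherical path, hence at least
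$\theta$. Otherwise, consider the part before $\vartheta$ first equals
$\beta$ and the part after it last does. Each contributes at least
$\pi/2-\beta=\theta/2$. The claim follows.

We have $|\nabla w|^2=|\nabla r|^2+r^2|\nabla\mathbf n|^2$ on $O$, and
$Q[u]=\lambda(\theta)\|u\|^2$. Lemma~\ref{lem:trial} with $t=1$ therefore
yields
\begin{equation}\label{gain}
 \int_O\big(1-f(\vartheta)^2\big)\,r^2|\nabla\mathbf n|^2
 \le\varepsilon^2\big(Q[\zeta]-\lambda(\theta)\|\zeta\|^2\big)
 \le\varepsilon^2\eta\,.
\end{equation}
Put $c:=\tan(\beta/2)\in(0,1]$ and define $R$ by $CR^N=c\varepsilon$. If
$\varepsilon$ is small, then $\zeta=1$ and $|u|\le c\varepsilon$ on
$B_R$. On this disc, $f(\vartheta)=0$ and
$$
 r^2|\nabla\mathbf n|^2=|\nabla u|^2-|\nabla r|^2
 \ge\Big(1-\frac{|u|^2}{r^2}\Big)|\nabla u|^2\ge\frac12|\nabla u|^2\,.
$$
Now \eqref{order} and \eqref{gain} give $c^2/(2C^3)\le\eta$. This is a
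contradiction, since $\eta$ is arbitrary and $c$, $C$ do not depend on
it.
\end{proof}

Two linearly independent ground states would have a non-trivial linear
combination vanishing at a given point. So $\lambda(\theta)$ is simple
for $0\le\theta<\pi$.

\subsection{Monotonicity}
Let $0<\theta\le\pi$ and let $u$ be a normalised ground state. Take
$r:=|u|$ and $\omega:=|\nabla(u/|u|)|$. Along the lift of a closed curve
in $\{r>0\}$ of winding number one, $u/|u|$ moves between two points of
the unit circle at distance $\theta$. Thus \eqref{length} holds. With
$K_\theta:=\int_{\{r>0\}}r^2\omega^2$ we have
$Q[r]+K_\theta=\lambda(\theta)$, and Lemma~\ref{lem:trial} gives
\begin{equation}\label{support}
 \lambda(\theta')\le\lambda(\theta)
 +\frac{K_\theta}{\theta^2}\,(\theta'^2-\theta^2)
 \qquad\text{for all }\theta'\in\R\,.
\end{equation}
Hence $\lambda$ is non-decreasing on $[0,\pi]$ and concave there as a
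function of $\theta^2$. If $\theta<\pi$, then $\{r>0\}=\Omega$ by
Lemma~\ref{lem:zero}. This set contains a curve of winding number one, so
$\omega\not\equiv0$ and $K_\theta>0$. By \eqref{support}, $\lambda$ is
strictly increasing on $[0,\pi)$, and therefore on $[0,\pi]$.

\subsection{The antiperiodic case}
For $\theta=\pi$, the lowest eigenspace is spanned by real functions. Let
$u$ be one of them. As in \cite{HHHO}, the set
$O:=\{|u|>0\}\subset\Omega$ is connected. Otherwise $u$ would split into
two non-zero elements of $\mathscr D_\pi$ living on disjoint unions of
components. Both would minimise the Rayleigh quotient, while vanishing on
an open set.

In the double cover $\tilde\Omega/\langle\tau^2\rangle$, which is again a
subset of an annulus, each of the sets $\{u>0\}$ and $\{u<0\}$ projects
homeomorphically onto $O$. So both are connected. Suppose that $u$ and
$\nabla u$ vanish at a point $p$ of this cover. By \eqref{HW} with
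$N\ge2$, there are four short segments issuing from $p$ on which, in
cyclic order, $u$ has the signs $+,-,+,-$. Join the ends of the positive
segments within $\{u>0\}$ and those of the negative ones within
$\{u<0\}$. The two closed curves so obtained meet only at $p$ and cross
there, which is impossible in a planar surface.

If there were three linearly independent real ground states
$u_1,u_2,u_3$, the continuous function
$$
 D:=\det\big(u_i,\ \partial_1u_i,\ \partial_2u_i\big)_{i=1,2,3}\,,
$$
computed in any positively oriented orthonormal frame, would thus have no
zeros on the connected set $\tilde\Omega$. But $\tau$ preserves the
orientation, so $D\circ\tau=(-1)^3D$. This contradiction shows that the
multiplicity is at most two. Altogether, we have obtained

\begin{theorem}\label{Thm.flux}
Let $\Omega\subset M$ be a bounded domain containing a closed curve of
non-zero winding number, and let $V\in L^\infty(\Omega)$ be real. Then
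$\lambda(\theta)$ is strictly increasing on $[0,\pi]$ and concave there
as a function of $\theta^2$. For $0\le\theta<\pi$ it is a simple
eigenvalue, and its eigenfunction has no zeros. The multiplicity of
$\lambda(\pi)$ is at most two.
\end{theorem}

Theorem~\ref{Thm.plane} follows. Indeed, let $\Omega\subset\R^2$ be
$\Z_n$-invariant. Removing the origin affects neither $H_0^1(\Omega)$ nor
the connectedness of $\Omega$. A path in $\Omega\setminus\{0\}$ from $z$
to $\e^{2\pi i/n}z$ projects to a closed curve with winding number
congruent to $1$ modulo $n$. So Theorem~\ref{Thm.flux} applies to
$(\Omega\setminus\{0\})/\Z_n$.

For $0<k<n/2$, the complexified sector of $\rho_k$ is the sum of the two
mutually conjugate spaces corresponding to $\theta=\pm2\pi k/n$. For
$k=0$ and $k=n/2$, it is the single space corresponding to $\theta=0$ and
$\theta=\pi$, respectively. Thus $\lambda_{\rho_k}=\lambda(2\pi k/n)$,
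with the asserted multiplicities. Finally, in the disc both angular
factors $\cos(n\phi/2)$ and $\sin(n\phi/2)$ belong to the sector of
$\rho_{n/2}$ and give its lowest eigenvalue.

\section{Further results in special cases}\label{Sec.special}

\subsection{Aharonov--Bohm Hamiltonians}
Let $\Omega\subset\R^2\setminus\{0\}$ be a bounded domain containing a
closed curve that winds around the origin. Consider the Dirichlet
realisation of
$$
 (-i\nabla-\alpha\mathbf A)^2+V\,,\qquad
 \mathbf A(x):=\frac{(-x_2,x_1)}{|x|^2}\,.
$$
A gauge transformation on the universal cover, followed by complex
conjugation, identifies it with the operator of Section~\ref{Sec.plane}
for $n=1$ and $\theta=2\pi\alpha$. By Theorem~\ref{Thm.flux}, its lowest
eigenvalue is strictly increasing in $\alpha\in[0,1/2]$. For
$0\le\alpha<1/2$ it is simple and the ground state has no zeros. These
properties were established in \cite{HHN} for annulus-like domains with
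an axis of symmetry. We see that neither hypothesis is needed.

\subsection{Periodic waveguides}
Let $\tilde\Omega\subset\R\times(-L,L)$ be a domain and $V$ a real
bounded potential, both $1$-periodic in the first variable. Then
$\lambda(\theta)$ is the first Floquet band function. It is even, and by
Theorem~\ref{Thm.flux} it is strictly increasing on $[0,\pi]$ and differs
from the second band function for $|\theta|<\pi$. Again this removes the
reflection symmetry assumed in \cite{HHN}. It is a special property of
the first band, since band edges of periodic waveguides may in general
lie inside the Brillouin zone \cite{EKW,BP}.

\subsection{Groups containing a reflection}
Let $s\in G$ be a reflection and $\Omega\subset\R^d$ an invariant domain.
The part of $\Omega$ on one side of the mirror is connected, as one sees
by folding paths and pushing them slightly off the mirror. The
eigenfunctions that are odd under $s$ are the Dirichlet eigenfunctions of
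this part, so the lowest odd eigenvalue is simple. The $s$-odd part of
the second eigenspace of $\Omega$ therefore has dimension at most one.

Together with Theorem~\ref{Thm.space}, this gives a characterisation. For
$d\ge3$ and a non-zero real representation $F$ of $G$, all the multiples
of $F$ occur as second Dirichlet eigenspaces of invariant domains if, and
only if, every reflection of $G$ acts trivially on $F$.

\end{document}
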